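\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lemmaalpha}[thmalpha]{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sma}{Small}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}

\title{A short proof of stability\\ for tight bridge-addable graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of graphs is \emph{bridge-addable} if it is closed under joining two connected components by an edge. Chapuy and Perarnau showed that a uniform $n$-vertex graph from such a class is connected with probability at least $e^{-1/2}-o(1)$, as McDiarmid, Steger and Welsh had conjectured. In a second paper they showed that if this probability is near $e^{-1/2}$, then the small components and the pendant trees of the graph have nearly the same statistics as in a uniform forest.

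We give a short, self-contained proof of the second theorem, which yields the first one at the same time. One injection gives a system of inequalities satisfied by every limit of these statistics, and the forest statistics are the only extremal solution of that system.
\end{abstract}

\section{Introduction and Main Results}

All graphs below are finite and simple. A \emph{class} $\cG$ is a set of graphs whose vertex sets have the form $[1..n]$; it need not be closed under relabeling. We write $\cG_n$ for the set of its members on $[1..n]$ and, when this set is not empty, $G_n$ for a uniform element of it. The class is \emph{bridge-addable} if $G+uv\in\cG$ whenever $G\in\cG$ and $u,v$ lie in different components of $G$. Forests and planar graphs are the standard examples.

McDiarmid, Steger and Welsh~\cite{MSW05} proved that in a bridge-addable class $G_n$ is connected with probability at least $e^{-1}$, and they conjectured~\cite{MSW06} that the right asymptotic constant is $e^{-1/2}$. After partial results in~\cite{BBG,ABMR,KP}, the conjecture was settled by Chapuy and Perarnau.

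\begin{thmalpha}[Chapuy, Perarnau~\cite{CP19}]\label{thm:conj}
Given $\epsilon>0$, there is an $n_0$ such that
$\Pr(G_n\text{ is connected})\geq(1-\epsilon)e^{-1/2}$
for all bridge-addable classes $\cG$ and all $n\geq n_0$.
\end{thmalpha}

By a result of R\'enyi~\cite{Renyi}, the class of forests attains the constant $e^{-1/2}$. In~\cite{CP20}, Chapuy and Perarnau showed that every class that nearly attains it resembles the class of forests locally. Our purpose is to give a short proof of that result. We do not assume Theorem~\ref{thm:conj}, which will come out of the same argument.

Some notation is needed for the statement. Let $\cH$ be the set of unlabeled graphs, including the graph $\emptyset$ with no vertices, and let $\cC\subset\cH$ be the set of non-empty connected ones. Let $\cR$ be the set of unlabeled connected graphs with a root vertex, and let $\cT\subset\cR$ be the set of rooted trees. For a graph $X$, we write $|X|$ for the number of vertices and $\Aut(X)$ for the number of automorphisms, with $\Aut(\emptyset)=1$. Isomorphisms of rooted graphs must preserve the root.

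Let $L(G)$ be the largest component of $G$, with ties going to the candidate that contains the largest label. Let $\sma(G)\in\cH$ be the graph formed by the other components, so that $G$ is connected exactly when $\sma(G)=\emptyset$. If a vertex $v$ is incident to a bridge, delete the bridge at $v$ that cuts $v$ off from the most vertices, breaking ties by any fixed rule. The component of $v$ in what remains, rooted at $v$, is the \emph{pendant graph} at $v$. For $R\in\cR$, let $\alpha^G(R)$ be the number of vertices whose pendant graph is isomorphic to $R$.

For a forest $\mathbf f\in\cH$, possibly empty, and a rooted tree $T\in\cT$, put
\[
p_\infty(\mathbf f):=e^{-1/2}\,\frac{e^{-|\mathbf f|}}{\Aut(\mathbf f)},
\qquad
a_\infty(T):=\frac{e^{-|T|}}{\Aut(T)} .
\]
We extend $p_\infty$ to $\cH$ and $a_\infty$ to $\cR$ by zero. For the class of forests, these are the classical limits of the law of $\sma(G_n)$ and of $\alpha^{G_n}/n$. The main theorem of~\cite{CP20} is the following.

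\begin{thm}[\bf Main result]\label{thm:main}
Given $\epsilon,\eta>0$, there are $\zeta>0$ and $n_0$ with the following property. Let $\cG$ be bridge-addable, let $n\geq n_0$, and suppose that
\begin{equation}\label{eq:tight}
\Pr(G_n\text{ is connected})\leq(1+\zeta)e^{-1/2}.
\end{equation}
Then:
\begin{enumerate}
\item[i)] every unlabeled forest $\mathbf f$ satisfies
$\big|\Pr(\sma(G_n)=\mathbf f)-p_\infty(\mathbf f)\big|<\epsilon$;
\item[ii)] $\displaystyle
\Pr\left(\forall T\in\cT:\ \left|\frac{\alpha^{G_n}(T)}{n}-a_\infty(T)\right|<\eta\right)>1-\epsilon$.
\end{enumerate}
\end{thm}

\begin{rem}
In~\cite{CP20} the theorem is phrased for \emph{$\zeta$-tight} classes, those for which~\eqref{eq:tight} holds from some threshold on. There $n$ must be understood to exceed that threshold, because tightness places no condition on any single $\cG_n$. The form above contains this statement, and assumes~\eqref{eq:tight} only for the value of $n$ under consideration.
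\end{rem}

We will deduce Theorems~\ref{thm:conj} and~\ref{thm:main} from the next statement, which also gives both conclusions of Theorem~\ref{thm:main} in $L^1$ distance.

\begin{thm}[\bf Convergence along tight sequences]\label{thm:seq}
Let $\cG$ be bridge-addable. Let $n$ tend to infinity along a set of integers on which $\limsup\Pr(G_n\text{ is connected})\leq e^{-1/2}$. Then
\[
\sum_{H\in\cH}\big|\Pr(\sma(G_n)=H)-p_\infty(H)\big|\longrightarrow0
\quad\text{and}\quad
\E\sum_{R\in\cR}\left|\frac{\alpha^{G_n}(R)}{n}-a_\infty(R)\right|\longrightarrow0 .
\]
\end{thm}

\noindent{\bf Structure of the paper.}
Two ideas in our proof are due to Chapuy and Perarnau~\cite{CP19}. The first is local double counting, in which a small component is attached to a pendant tree and only graphs with similar statistics are compared. The second is the dissymmetry inequality for supermultiplicative weights, whose near-equality case for trees is analysed in~\cite[Section~3.2]{CP20}. Proving stability by showing that an extremal limit object is unique is also a known strategy, see for instance~\cite{Pikhurko}. The proof is shorter than the one in~\cite{CP19,CP20} because of three changes.
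\begin{itemize}
\item[-] We take the limit first and condition on the limiting pendant densities. This replaces the partition into boxes, the truncations and the hierarchy of constants. Only an exact equality case remains to be studied.
\item[-] We define the weight of a graph as an infimum of ratios of pendant densities, instead of a maximum over decompositions. The same weight then controls a component regardless of which other components are present, so graphs with two components need no separate treatment.
\item[-] We give weights to all connected graphs, and the equality case itself excludes cycles. Thus we need neither the reduction to forests of~\cite{BBG} nor the removable edges used in~\cite{CP20} to return from forests to graphs.
\end{itemize}
Like the original proof, ours uses compactness and gives no explicit $\zeta$ or $n_0$. The only facts we take from outside are the classical identity~\eqref{eq:cayley} and basic facts on weak convergence.

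Section~\ref{sec:first} contains elementary lemmas and defines the limit objects, which we call addable pairs. Section~\ref{sec:pairs} solves the extremal problem for these pairs. Section~\ref{sec:transfer} shows that bridge-addable classes give rise to addable pairs and concludes the proof.

\section{First lemmas and set-up}\label{sec:first}

In~\ref{subsec:small} we bound the small components and the effect of one new bridge on $\alpha^G$. In~\ref{subsec:pairs} we define addable pairs, and in~\ref{subsec:gf} we recall some counting identities.

\subsection{Small components and pendant graphs}\label{subsec:small}

The following bound is known, and we include its short proof.

\begin{lemmaalpha}[McDiarmid~\cite{McD}]\label{lem:frag}
If $\cG$ is bridge-addable, then $\E\,|\sma(G_n)|<2$.
\end{lemmaalpha}
\begin{proof}
Each vertex of $G\in\cG_n$ has at least $|\sma(G)|$ vertices outside its component. So at least $\frac n2|\sma(G)|$ non-edges $e$ join two components of $G$. The map $(G,e)\mapsto(G+e,e)$ is an injection into the pairs formed by a graph of $\cG_n$ and one of its bridges. An $n$-vertex graph has fewer than $n$ bridges, hence $\frac n2\,\E\,|\sma(G_n)|<n$.
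\end{proof}

A \emph{branch} of a connected graph is a connected induced subgraph joined to the rest of the graph by exactly one edge, and rooted at its endpoint of that edge. In other words, it is one side of a bridge. Let $\beta^G(R)$ be the number of branches of $L(G)$ isomorphic to $R$.

\begin{lemma}\label{lem:branches}
Let $R\in\cR$, let $G$ be a graph with $|L(G)|>2|R|$, and put $s=|\sma(G)|$.
\begin{enumerate}
\item[i)] We have $0\leq\alpha^G(R)-\beta^G(R)\leq s$.
\item[ii)] If $G'$ is obtained by adding an edge between $L(G)$ and another component of $G$, then $|\alpha^{G'}(R)-\alpha^G(R)|\leq 2s+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a branch of $L(G)$ isomorphic to $R$, with root $v$. Its bridge cuts $v$ off from more than $|R|$ vertices, and any other bridge at $v$ cuts it off from fewer than $|R|$. So this branch is the pendant graph at $v$. Conversely, the pendant graph at a vertex of $L(G)$ is a branch rooted at that vertex. Hence $\beta^G(R)$ is the contribution of the vertices of $L(G)$ to $\alpha^G(R)$, which proves~i).

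Deleting two bridges from a connected graph leaves three pieces, joined in a path by those bridges. It follows that two distinct branches are disjoint, or strictly nested, or together contain all the vertices. The branches isomorphic to $R$ are therefore pairwise disjoint, both in $L(G)$ and in $L(G')$. Let $W$ consist of the vertices of the attached component and the endpoint in $L(G)$ of the new edge. The graphs $L(G)$ and $L(G')$ have the same branches avoiding $W$. In each of them, at most $|W|\leq s+1$ branches isomorphic to $R$ meet $W$. Thus $|\beta^{G'}(R)-\beta^G(R)|\leq s+1$, and ii) follows by applying i) to $G$ and $G'$.
\end{proof}

\subsection{Grafting and addable pairs}\label{subsec:pairs}

Let
\[
\Omega:=\Big\{a\in[0,1]^{\cR}:\ \sum_{R\in\cR}a(R)\leq1\Big\},
\]
with the product topology. This is a closed subset of a countable product of intervals, so it is compact and metrizable. Each vertex has at most one pendant graph, so $a^G:=\alpha^G/|G|$ belongs to $\Omega$. For $a\in\Omega$ and a probability law $p$ on $\cH$, write
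\[
\hat a(R):=\Aut(R)\,a(R),\qquad \hat p(H):=\Aut(H)\,p(H),
\]
and set $\hat a(\emptyset):=1$ by convention.

Let $U\in\cC$, $R\in\cR\cup\{\emptyset\}$ and $R'\in\cR$. We write $R\xrightarrow{U}R'$, and call this a \emph{grafting} of $U$, in each of two cases:
\begin{itemize}
\item[-] $R\neq\emptyset$, and $R'$ is obtained from the disjoint union $R\sqcup U$ by adding one edge between $R$ and $U$ and keeping the root of $R$;
\item[-] $R=\emptyset$, and $R'$ is obtained by choosing a root in $U$.
\end{itemize}

\begin{definition*}
Let $p$ be a probability law on $\cH$ and let $a\in\Omega$. The pair $(p,a)$ is \emph{addable} if, for every $H\in\cH$ and every grafting $R\xrightarrow{U}R'$,
\begin{equation}\label{eq:addable}
\hat p(H\sqcup U)\,\hat a(R)\leq\hat p(H)\,\hat a(R').
\end{equation}
\end{definition*}

This inequality is the limiting form of bridge-addability: if $U$ is a component and $R$ is a branch, then one new edge merges them into a branch $R'$.

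\subsection{Generating functions of unlabeled graphs}\label{subsec:gf}

Let $b(U)$ be the number of bridges of $U\in\cC$. A spanning tree contains all the bridges, and it contains a non-bridge unless it equals $U$. Hence
\begin{equation}\label{eq:euler}
|U|-b(U)\geq1,\quad\text{with equality only if $U$ is a tree.}
\end{equation}
For $R_1,R_2\in\cR$, let $R_1*R_2\in\cC$ be the graph obtained by joining their roots by an edge. A function $\omega:\cC\to[0,\infty)$ will always be extended to $\cR$ by forgetting the root, and to $\cH$ by taking the product over components, with $\omega(\emptyset)=1$. The following identities are standard.

\begin{lemma}\label{lem:gf}
For every $\omega:\cC\to[0,\infty)$ we have, in $[0,\infty]$,
\begin{align}
\sum_{H\in\cH}\frac{\omega(H)}{\Aut(H)}&=\exp\sum_{U\in\cC}\frac{\omega(U)}{\Aut(U)},\label{eq:exp}\\
\sum_{R\in\cR}\frac{\omega(R)}{\Aut(R)}&=\sum_{U\in\cC}\frac{|U|\,\omega(U)}{\Aut(U)},\label{eq:vertex}\\
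\sum_{R_1,R_2\in\cR}\frac{\omega(R_1*R_2)}{\Aut(R_1)\Aut(R_2)}&=\sum_{U\in\cC}\frac{2b(U)\,\omega(U)}{\Aut(U)}.\label{eq:edge}
\end{align}
\end{lemma}
\begin{proof}
If $H$ has $m_U$ components isomorphic to $U$ for each $U$, then $\Aut(H)=\prod_U m_U!\Aut(U)^{m_U}$. This gives~\eqref{eq:exp}. When a finite group $\Gamma$ acts on a finite set $X$, the reciprocals of the stabilizer orders, one for each orbit, add up to $|X|/|\Gamma|$. Letting the automorphisms of $U$ act on its vertices gives~\eqref{eq:vertex}. Letting them act on its oriented bridges gives~\eqref{eq:edge}: the orbits correspond to the ordered pairs $(R_1,R_2)$ with $R_1*R_2=U$, and the stabilizers have order $\Aut(R_1)\Aut(R_2)$.
\end{proof}

We also use Cayley's formula and the value of the tree function at its singularity (see~\cite{FS}):
\begin{equation}\label{eq:cayley}
\sum_{T\in\cT}\frac{e^{-|T|}}{\Aut(T)}=\sum_{k\geq1}\frac{k^{k-1}e^{-k}}{k!}=1 .
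\end{equation}

\section{The extremal problem for addable pairs}\label{sec:pairs}

This section proves the analogue of Theorems~\ref{thm:conj} and~\ref{thm:main} for an addable pair $(p,a)$, which we fix throughout. We define the weights in~\ref{subsec:weights} and sum them in~\ref{subsec:extremum}.

\subsection{A supermultiplicative weight}\label{subsec:weights}

For $U\in\cC$, define
\[
\omega(U):=\inf\left\{\frac{\hat a(R')}{\hat a(R)}:\ R\xrightarrow{U}R',\ \hat a(R)>0\right\}.
\]
This is finite because $R=\emptyset$ is allowed. Equivalently, $\omega(U)$ is the largest number such that
\begin{equation}\label{eq:growth}
\hat a(R')\geq\omega(U)\,\hat a(R)\qquad\text{for every grafting }R\xrightarrow{U}R'.
\end{equation}

\begin{lemma}\label{lem:weights}
For all $R,R_1,R_2\in\cR$ and $H\in\cH$:
\begin{enumerate}
\item[i)] $\omega(R)\leq\hat a(R)$;
\item[ii)] $\omega(R_1*R_2)\geq\omega(R_1)\,\omega(R_2)$;
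\item[iii)] $\hat p(H)\leq p(\emptyset)\,\omega(H)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part i) is~\eqref{eq:growth} for the grafting $\emptyset\xrightarrow{U}R$, where $U$ is $R$ with its root forgotten.

For ii), let $U=R_1*R_2$, and let $U_1,U_2$ be the two sides of the joining edge. Take any grafting $R\xrightarrow{U}R'$. By symmetry, assume that the vertex of $U$ that receives the new edge, or the root, lies in $U_1$. The grafting can then be done in two steps, $R\xrightarrow{U_1}R''\xrightarrow{U_2}R'$, and~\eqref{eq:growth} gives
\[
\hat a(R')\geq\omega(U_2)\,\hat a(R'')\geq\omega(U_1)\,\omega(U_2)\,\hat a(R).
\]
Since the grafting was arbitrary, $\omega(U)\geq\omega(U_1)\omega(U_2)$.

For iii), divide~\eqref{eq:addable} by $\hat a(R)$, when this is positive, and take the infimum over the graftings of $U$. We obtain $\hat p(H\sqcup U)\leq\hat p(H)\,\omega(U)$ for all $H$ and $U$. Now remove the components one at a time.
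\end{proof}

\subsection{Uniqueness of the extremum}\label{subsec:extremum}

\begin{prop}\label{prop:extremum}
Every addable pair $(p,a)$ satisfies $p(\emptyset)\geq e^{-1/2}$. If equality holds, then $p=p_\infty$ and $a=a_\infty$.
\end{prop}
\begin{proof}
Put
\[
Y^u:=\sum_{U\in\cC}\frac{\omega(U)}{\Aut(U)},\qquad
Y:=\sum_{U\in\cC}\frac{|U|\,\omega(U)}{\Aut(U)},\qquad
Y^e:=\sum_{U\in\cC}\frac{b(U)\,\omega(U)}{\Aut(U)} .
\]
By~\eqref{eq:vertex} and Lemma~\ref{lem:weights}~i),
\begin{equation}\label{eq:Y}
Y=\sum_{R\in\cR}\frac{\omega(R)}{\Aut(R)}\leq\sum_{R\in\cR}a(R)\leq1,
\end{equation}
so all three sums are finite. By~\eqref{eq:edge} and Lemma~\ref{lem:weights}~ii), we have $2Y^e\geq Y^2$. Together with~\eqref{eq:euler}, this gives
\begin{equation}\label{eq:chain}
Y^u\leq Y-Y^e\leq Y-\frac{Y^2}{2}\leq\frac12 .
\end{equation}
Finally, by Lemma~\ref{lem:weights}~iii) and~\eqref{eq:exp},
\begin{equation}\label{eq:total}
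1=\sum_{H\in\cH}p(H)\leq p(\emptyset)\sum_{H\in\cH}\frac{\omega(H)}{\Aut(H)}
=p(\emptyset)\,e^{Y^u}\leq p(\emptyset)\,e^{1/2}.
\end{equation}
This proves the bound.

Suppose that $p(\emptyset)=e^{-1/2}$. Then every inequality in~\eqref{eq:total} and~\eqref{eq:chain} is an equality, and those obtained by comparing two sums term by term are equalities in each term. The three equalities in~\eqref{eq:chain} say, in order, that $\omega(U)=0$ unless $U$ is a tree, that $\omega(R_1*R_2)=\omega(R_1)\omega(R_2)$ for all $R_1,R_2$, and that $Y=1$.

Let $x$ be the weight of the one-vertex graph. Cutting edges one at a time shows that $\omega(U)=x^{|U|}$ for every tree $U$. Hence $\sum_{T\in\cT}x^{|T|}/\Aut(T)=Y=1$. This series has positive coefficients, so $x=e^{-1}$ by~\eqref{eq:cayley}. Since $Y=1$, equality also holds term by term in~\eqref{eq:Y}. From~\eqref{eq:Y} and~\eqref{eq:total} we conclude that, for all $R$ and $H$,
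\[
a(R)=\frac{\omega(R)}{\Aut(R)}=a_\infty(R),
\qquad
p(H)=e^{-1/2}\frac{\omega(H)}{\Aut(H)}=p_\infty(H).\qedhere
\]
\end{proof}

\section{From addable pairs to classes of graphs}\label{sec:transfer}

In~\ref{subsec:limit} we show that the limits of a bridge-addable class are random addable pairs. In~\ref{subsec:conclude} we combine this with Proposition~\ref{prop:extremum}. The countable set $\cH$ carries the discrete topology.

\subsection{Local double counting in the limit}\label{subsec:limit}

\begin{prop}\label{prop:limit}
Let $\cG$ be bridge-addable. Suppose that, along an infinite set of integers $n$, the pair $(\sma(G_n),a^{G_n})$ converges in distribution to a random element $(S,A)$ of $\cH\times\Omega$. Let $P(H):=\Pr(S=H\mid A)$ for $H\in\cH$. Then $(P,A)$ is almost surely addable.
\end{prop}
\begin{proof}
For $H\in\cH$ and $R\in\cR\cup\{\emptyset\}$, each represented by a fixed graph, let $\cM_n(H,R)$ be the set of triples $(G,\phi,\psi)$ such that:
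\begin{itemize}
\item[-] $G\in\cG_n$, and $\phi$ is an isomorphism from $H$ onto $G-L(G)$;
\item[-] $\psi$ is an isomorphism from $R$ onto a branch of $L(G)$ if $R\neq\emptyset$, and $\psi$ is a vertex of $L(G)$ if $R=\emptyset$.
\end{itemize}
For a graph $G\in\cG_n$ with $\sma(G)=H$, there are $\Aut(H)$ choices of $\phi$ and $n\,\hat a^G(R)+O(1)$ choices of $\psi$. This follows from Lemma~\ref{lem:branches}~i) if $R\neq\emptyset$, and from $|L(G)|=n-|H|$ otherwise; the implied constant depends only on $H$ and $R$. So for every continuous $f:\Omega\to[0,1]$,
\begin{align}
\frac1{n|\cG_n|}\sum_{(G,\phi,\psi)\in\cM_n(H,R)}f(a^G)
&=\Aut(H)\,\E\big[\mathbf 1_{\sma(G_n)=H}\;\hat a^{G_n}(R)\,f(a^{G_n})\big]+O(1/n)\nonumber\\
&\longrightarrow\E\big[\hat P(H)\,\hat A(R)\,f(A)\big].\label{eq:count}
\end{align}
In the last step we used that the integrand is a bounded continuous function of $(\sma(G_n),a^{G_n})$, and then conditioned on $A$.

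Now fix $H$ and a grafting $R\xrightarrow{U}R'$. Represent $H$, $R$ and $U$ by disjoint graphs. Represent $R'$ by $R\sqcup U$ with an extra edge $ru$, where $r\in R$ and $u\in U$, or by $U$ rooted at a vertex $u$ if $R=\emptyset$. We define a map
\[
\cM_n(H\sqcup U,R)\longrightarrow\cM_n(H,R'),\qquad(G,\phi,\psi)\longmapsto(G',\phi',\psi').
\]
The graph $G'$ is obtained by joining $\phi(u)$ to $\psi(r)$, or to the vertex $\psi$ if $R=\emptyset$. It belongs to $\cG_n$ by bridge-addability, and its largest component consists of $L(G)$, $\phi(U)$ and the new edge. Let $\phi'$ be the restriction of $\phi$ to $H$. Let $\psi'$ agree with $\psi$ on $R$ and with $\phi$ on $U$; it is an isomorphism from $R'$ onto a branch of $L(G')$.

This map is injective. Indeed, the new edge is $\psi'(r)\psi'(u)$ if $R\neq\emptyset$, and it is the only edge leaving the image of $\psi'$ if $R=\emptyset$. Once this edge is known, $(G',\phi',\psi')$ determines $(G,\phi,\psi)$.

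By Lemma~\ref{lem:branches}~ii), each fixed coordinate of $a^{G'}-a^G$ is $O(1/n)$, uniformly over the triples. As $\Omega$ is compact, $f$ is uniformly continuous, and so $f(a^{G'})=f(a^G)+o(1)$ uniformly. There are $O(n|\cG_n|)$ triples, so the injection gives
\[
\sum_{(G,\phi,\psi)\in\cM_n(H\sqcup U,R)}f(a^G)\ \leq
\sum_{(G',\phi',\psi')\in\cM_n(H,R')}f(a^{G'})+o(n|\cG_n|).
\]
Applying~\eqref{eq:count} to both sums, we obtain
\[
\E[D\,f(A)]\geq0,\qquad\text{where}\quad
D:=\hat P(H)\,\hat A(R')-\hat P(H\sqcup U)\,\hat A(R).
\]
The variable $D$ is a bounded Borel function of $A$. For any probability law on a metric space, the indicator of a Borel set is an $L^1$ limit of continuous functions with values in $[0,1]$. Hence $\E[D\,\mathbf 1_{D<0}]\geq0$, which means that $D\geq0$ almost surely. This is~\eqref{eq:addable} for the chosen $H$ and grafting, and there are only countably many such choices.
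\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:conclude}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
By Lemma~\ref{lem:frag}, the pair $(\sma(G_n),a^{G_n})$ lies in the compact set $\{H:|H|\leq k\}\times\Omega$ with probability at least $1-2/k$, for all $k\geq1$. So its laws form a tight family, and by Prokhorov's theorem~\cite[Theorem~5.1]{Billingsley} every subsequence has a further subsequence that converges in distribution.

Let $(S,A)$ be any such limit, and define $P$ as in Proposition~\ref{prop:limit}. Propositions~\ref{prop:extremum} and~\ref{prop:limit} give $P(\emptyset)\geq e^{-1/2}$ almost surely. On the other hand, along the subsequence,
\[
\E\,P(\emptyset)=\Pr(S=\emptyset)=\lim\Pr(G_n\text{ is connected})\leq e^{-1/2}.
\]
Thus $P(\emptyset)=e^{-1/2}$ almost surely, and Proposition~\ref{prop:extremum} gives $(P,A)=(p_\infty,a_\infty)$ almost surely. In particular $p_\infty$ is the law of $S$. The limit does not depend on the subsequence, so $\Pr(\sma(G_n)=H)\to p_\infty(H)$ for each $H$, and $a^{G_n}(R)\to a_\infty(R)$ in probability for each $R$.

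If $\nu$ is a probability law on a countable set and $\mu$ is a measure of total mass at most $1$, then
\[
\sum_i|\mu(i)-\nu(i)|\leq2\sum_i\big(\nu(i)-\mu(i)\big)^+ ,
\]
and the $i$-th term of the last sum is at most $\nu(i)$. Take $\nu=p_\infty$, and then $\nu=a_\infty$, which has mass $1$ by~\eqref{eq:cayley}. Both conclusions follow by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:conj}]
Suppose that Theorem~\ref{thm:main} fails for some $\epsilon$ and $\eta$. Then there are integers $n_1<n_2<\cdots$ and bridge-addable sets $\cG_{n_j}$ of graphs on $[1..n_j]$ that satisfy~\eqref{eq:tight} with $\zeta=1/j$ but violate i) or ii). Their union is a bridge-addable class, and Theorem~\ref{thm:seq} applies to it along $(n_j)$. For large $j$, its first conclusion gives i), and its second conclusion gives ii) by Markov's inequality. This is a contradiction.

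In the same way, a failure of Theorem~\ref{thm:conj} would give a bridge-addable class for which $\Pr(G_n\text{ is connected})<(1-\epsilon)e^{-1/2}$ along an infinite set of integers. By Theorem~\ref{thm:seq}, these probabilities tend to $p_\infty(\emptyset)=e^{-1/2}$, which is again a contradiction.
\end{proof}

\begin{thebibliography}{MSW06}

\bibitem[AMR12]{ABMR}
L.~Addario-Berry, C.~McDiarmid, and B.~Reed.
Connectivity for bridge-addable monotone graph classes.
\emph{Combin. Probab. Comput.}, 21:803--815, 2012.

\bibitem[BBG08]{BBG}
P.~Balister, B.~Bollob\'as, and S.~Gerke.
Connectivity of addable graph classes.
\emph{J. Combin. Theory Ser. B}, 98:577--584, 2008.

\bibitem[Bil99]{Billingsley}
P.~Billingsley.
\emph{Convergence of Probability Measures}.
Wiley, second edition, 1999.

\bibitem[CP19]{CP19}
G.~Chapuy and G.~Perarnau.
Connectivity in bridge-addable graph classes: the McDiarmid--Steger--Welsh conjecture.
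\emph{J. Combin. Theory Ser. B}, 136:44--71, 2019. arXiv:1504.06344.

\bibitem[CP20]{CP20}
G.~Chapuy and G.~Perarnau.
Local convergence and stability of tight bridge-addable classes.
\emph{Canad. J. Math.}, 72:563--601, 2020. We refer to the version arXiv:1609.03974.

\bibitem[FS09]{FS}
P.~Flajolet and R.~Sedgewick.
\emph{Analytic Combinatorics}.
Cambridge University Press, 2009.

\bibitem[KP13]{KP}
M.~Kang and K.~Panagiotou.
On the connectivity of random graphs from addable classes.
\emph{J. Combin. Theory Ser. B}, 103:306--312, 2013.

\bibitem[McD12]{McD}
C.~McDiarmid.
Connectivity for random graphs from a weighted bridge-addable class.
\emph{Electron. J. Combin.}, 19(4):P53, 2012.

\bibitem[MSW05]{MSW05}
C.~McDiarmid, A.~Steger, and D.~Welsh.
Random planar graphs.
\emph{J. Combin. Theory Ser. B}, 93:187--205, 2005.

\bibitem[MSW06]{MSW06}
C.~McDiarmid, A.~Steger, and D.~Welsh.
Random graphs from planar and other addable classes.
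In \emph{Topics in Discrete Mathematics}, pages 231--246. Springer, 2006.

\bibitem[Pik10]{Pikhurko}
O.~Pikhurko.
An analytic approach to stability.
\emph{Discrete Math.}, 310:2951--2964, 2010.

\bibitem[R\'en59]{Renyi}
A.~R\'enyi.
Some remarks on the theory of trees.
\emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 4:73--85, 1959.

\end{thebibliography}

\end{document}
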